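\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\I}{\mathcal I}
\newcommand{\HH}{\mathcal H}
\newcommand{\EE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\title[Number of images of a random lens]{Asymptotics of the number of images of a random gravitational lens}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Place $n$ stars of equal mass independently in the plane, and let $N_n$ be the number of images that they produce of a fixed point source. For every bounded, compactly supported density of stars, we prove that $\E[N_n]=n+(c+o(1))\,n/\log n$ and we determine $c$. We establish the Wambsganss--Witt--Schneider formula for a fixed source, together with its replacement on caustics. For a slightly blurred source, the maximum of the expected number of images over all distributions is shown to be $n+(2+o(1))\,n/\log n$. Finally, a random lens with several planes has asymptotically the least number of images allowed by Morse theory.
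\end{abstract}

\maketitle

\section{Introduction}

This article is about counting the images produced by a random field of stars. Fix an external shear $\gamma\in\C$ with $|\gamma|<1$. A point source at $y\in\C$, seen through $n$ stars of mass $1/n$ located at $X_1,\dots,X_n\in\C$, has an image at each solution of the \emph{lens equation}
\[
\eta_n(z):=z+\gamma\bar z-\frac1n\sum_{k=1}^n\frac1{\bar z-\bar X_k}=y .
\]
Let $N_n(y)$ be the number of images. An image is \emph{nondegenerate} if the Jacobian of $\eta_n$ is nonzero there, and it is a \emph{minimum} if the Jacobian is positive. We write $M_n(y,U)$ for the number of minima in a set $U$, and $M_n(y)=M_n(y,\C)$. For distinct stars and nondegenerate images, $N_n=n-1+2M_n$. The extreme values of $N_n$ are known.

\begin{thm}[Petters \cite{Pe}, Rhie \cite{Rh}, Khavinson--Neumann \cite{KN}]\label{old}
Let $\gamma=0$ and $n\ge2$. If the stars are distinct and the images are nondegenerate, then $n+1\le N_n(y)\le 5n-5$. These bounds hold for arbitrary positive masses, and are sharp in that class.
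\end{thm}

The basic problem of stochastic microlensing is to find $\E[N_n(y)]$ when the $X_k$ are i.i.d.\ with a law $\mu$; see \cite{PRT2} and \cite[Sections 4--5]{PW}. Let $\lambda$ denote area divided by $\pi$. We call $\mu$ \emph{admissible} if $d\mu=\kappa\,d\lambda$ with $\kappa$ bounded and compactly supported. The averaged lens map, or \emph{macro-lens}, is
\[
\eta(z)=z+\gamma\bar z-G_\mu(z),\qquad G_\mu(z)=\int\frac{d\mu(w)}{\bar z-\bar w},
\]
and $Z=\{z:\eta(z)=y\}$ is the set of \emph{macro-images}. Our first result applies to every admissible law and every source.

\begin{thm}\label{main}
If $\mu$ is admissible and $y\in\C$, then
\[
\E[N_n(y)]=n+\Bigl((6-4\sqrt2)\,\mu(Z)+o(1)\Bigr)\frac n{\log n}.
\]
\end{thm}

For example, if $\mu$ is uniform on the unit disc and $\gamma=y=0$, then $\mu(Z)=1$. When $\mu(Z)=0$, the true size of the second term depends on how $\eta-y$ vanishes. Put $\sigma=\sigma_n=\sqrt{\log n/n}$ and $\Gamma=\bar\partial\eta$, and for $k>0$, $g\in\C$ let
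\begin{equation}\label{H}
\HH(k,g)=\frac12\int_{|s|<1}\frac{k\,(1-|s|^2)}{(k^2+|s-g|^2)^{3/2}}\,d\lambda(s).
\end{equation}

\begin{thm}\label{fine}
Let $\mu$ be admissible and $y\in\C$.
\begin{enumerate}[label=(\alph*)]
\item The expected number of minima outside any neighbourhood of $Z$ tends to $0$.
\item Let $\kappa$ be positive and H\"older continuous near a compact set $U$. Suppose that $\lambda\{z\in U:|\eta(z)-y|\le t\}\asymp t^\alpha$ as $t\to0$, where $0\le\alpha\le2$. Then
\begin{equation}\label{fineeq}
\E[M_n(y,U)]\sim\int_U\frac{\HH(\kappa,\Gamma)}{\kappa\sigma^2}\exp\Bigl(-\frac{|\eta-y|^2}{\kappa\sigma^2}\Bigr)d\lambda\asymp\Bigl(\frac n{\log n}\Bigr)^{1-\alpha/2}.
\end{equation}
\item Let $\kappa$ be positive and H\"older continuous near $z_0\in Z$, and let $\det D\eta(z_0)\neq0$. Then, for every small closed disc $U$ centred at $z_0$,
\begin{equation}\label{wws}
\lim_{n\to\infty}\E[M_n(y,U)]=\frac{\HH(\kappa(z_0),\Gamma(z_0))}{\bigl|(1-\kappa(z_0))^2-|\Gamma(z_0)|^2\bigr|}.
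\end{equation}
\end{enumerate}
\end{thm}

The average-case counterpart of Theorem \ref{old} asks for the largest possible expectation, with $\mu$ allowed to depend on $n$. To include singular laws we blur the source on the scale $n^{-1/2}$, which is the Einstein radius of one star. Fix $\varrho>0$, put $\delta=\varrho n^{-1/2}$, and let $\overline N_n(y)$ be the mean of $N_n$ over the disc $D(y,\delta)$.

\begin{thm}\label{extremal}
\begin{enumerate}[label=(\alph*)]
\item With the supremum taken over all Borel probability measures $\mu$ on $\C$ and all $y\in\C$,
\[
\sup_{\mu,y}\E[\overline N_n(y)]=n+(2+o(1))\frac n{\log n}.
\]
\item Let $A_n(K)$ be the supremum of $\sigma^2(\E[N_n(y)]-n)$ over $|y|\le K$ and over densities $\kappa\le K$ supported in $D(0,K)$. Then $\limsup_nA_n(K)\le2$ for every $K$, and $\liminf_nA_n(K)\to2$ as $K\to\infty$.
\end{enumerate}
\end{thm}

Our last result concerns $d\ge2$ lens planes, the $i$-th of which carries stars $X_{i,1},\dots,X_{i,n_i}$. The images are now the critical points $x\in\C^d$ of the time delay
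\begin{equation}\label{delay}
T(x)=\sum_{i=1}^d\Bigl(\frac{h_i}2|x_i-x_{i+1}|^2-\frac{m_i}{n_i}\sum_{k=1}^{n_i}\log|x_i-X_{i,k}|\Bigr),\qquad x_{d+1}=y,
\end{equation}
where the fixed constants $h_i,m_i>0$ encode the distances and the total masses. Let $N$ be the number of images.

\begin{thm}\label{multi}
Let all the stars be independent, those in the $i$-th plane having an admissible law $\mu_i$. For every $\eps>0$ there is a constant $C$ such that, for all $n_1,\dots,n_d\ge4$,
\[
\prod_{i=1}^d(n_i+1)\le\E[N]\le\prod_{i=1}^d(n_i+Cn_i^\eps).
\]
If the densities are H\"older continuous on $\C$, this also holds with $\eps=0$.
\end{thm}

We add a few comments on these statements.
\begin{enumerate}
\item The lower bounds hold almost surely. Hence $N_n/n\to1$ in $L^1$, and $N/(n_1\cdots n_d)\to1$ in $L^1$ as $\min_in_i\to\infty$.
\item The right side of \eqref{wws} is infinite when $y$ lies on a caustic of the macro-lens, but \eqref{fineeq} still applies. A fold $(u,v^2)$ has $\alpha=3/2$, a cusp $(u,v^3+uv)$ has $\alpha=4/3$, and a transversally nondegenerate Einstein ring has $\alpha=1$. The expected number of minima is then of order $(n/\log n)^{1/4}$, $(n/\log n)^{1/3}$ and $(n/\log n)^{1/2}$, respectively.
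\item A fixed admissible law gives a constant at most $6-4\sqrt2\approx0.34$. The constant $2$ is approached by densities with many holes, of size comparable to $\sigma_n$.
\item For point sources we use admissibility. We do not know whether the blurring can be removed from Theorem \ref{extremal}(a).
\end{enumerate}

Let us describe what was known. Formula \eqref{wws} was derived for a homogeneous star field by Wambsganss, Witt and Schneider \cite{WWS} when $\gamma=0$, and by Granot, Schechter and Wambsganss \cite{GSW} in general. Their argument compares large areas in the lens and source planes. Petters, Rider and Teguia \cite{PRT1,PRT2} began the rigorous theory. They gave a Kac--Rice formula for almost every source, and evaluated it asymptotically for uniform stars after averaging over the source. Kac--Rice formulas for this model are also treated in \cite{AAL}. At a fixed source one needs the law of the shear \emph{conditioned} on the lens equation. To our knowledge the asymptotics had not been established in that case, even for uniform stars.

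The two unconditioned limit laws are classical. The shear is asymptotically of Cauchy type \cite{NO,PRT2}, and the deflection is asymptotically Gaussian with a logarithmic variance \cite{KBP,PRT1}; see also \cite{KS}. The resulting Gaussian smoothing of macro-caustics is a familiar approximation in astrophysics \cite{DP,We}. The closest rigorous result to Theorem \ref{main} is due to Holden, Peres and Zhai \cite{HPZ}. They showed that the logarithmic potential of $n$ uniform points on the sphere has, on average, between $n/(C\log n)$ and $Cn/\log n$ local maxima.

For several planes, Keeton, Lundberg and Perry \cite{KLP} constructed lenses with $\prod(5n_i-5)$ images. The deterministic upper bounds of Perry \cite{Pr} and An \cite{An} are quadratic in each $n_i$.

\subsection{Sketch of the proofs and organization of the paper}

Section \ref{prelim} collects standard facts. In Section \ref{kr} we obtain an exact Kac--Rice formula by solving the lens equation for the position of one star. This device is used by Ghosh, Ramachandran and Shekhar \cite{GRS} for critical points of polynomials with i.i.d.\ roots. We also use, in Lemma \ref{second}, their observation that a singular fourth power is absorbed by the Jacobian of an inversion. Section \ref{llt} evaluates the Kac--Rice density where $\kappa>0$. It is at most of order $n/\log n$ there.

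Where there are few stars nearby, the density of $\eta_n(z)$ can be of order $n$ instead. The main difficulty is to show that such points contribute little, with no regularity assumption on $\mu$. This is done in Section \ref{anti}. Since $\partial\eta=1-\kappa$, a square whose mass is noticeably below its $\lambda$-measure contains a sizeable set on which $\eta$ is far from $y$. A mean porosity argument, in the spirit of \cite{KR}, then shows that around most points where $\eta\approx y$, the measure $\mu$ nearly dominates $\lambda$ on most dyadic scales. Each such scale adds a definite amount to the variance of $\eta_n(z)$, which yields the factor $\log n$ with its sharp constant.

Theorem \ref{extremal} is proved in Section \ref{worst}, Theorem \ref{multi} in Section \ref{planes}, and Theorems \ref{main} and \ref{fine} in Section \ref{last}.

\subsection{Notations}
\begin{itemize}
\item $\lambda(D(z,r))=r^2$, and all densities are taken with respect to $\lambda$. We write $\ip sw=\operatorname{Re}(\bar sw)$.
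\item $\mathsf g_k(w)=k^{-1}e^{-|w|^2/k}$ is the complex Gaussian density of variance $k$. Its characteristic function is $e^{-k|\tau|^2/4}$.
\item For a given $z$, we put $\xi_k=1/(\bar z-\bar X_k)$, $\xi=\xi_1$ and $\phi_z(s)=\E[e^{i\ip s\xi}]$. Thus $\E[\xi]=G_\mu(z)$.
\item $S_n=\bar\partial\eta_n=\gamma+\frac1n\sum_k\xi_k^2$ is the shear. The Jacobian of $\eta_n$ is $1-|S_n|^2$. We put $F(s)=(1-|s|^2)_+$.
\item $C$ and $c$ are positive constants, independent of $n$, which may change at each occurrence. We write $f\asymp g$ if $cg\le f\le Cg$.
\end{itemize}

\section{Preliminaries}\label{prelim}

\subsection{Images and Morse theory}

The following is due to Petters; see \cite[Theorems 1 and 4]{PW}.

\begin{lem}\label{morse}
\begin{enumerate}[label=(\alph*)]
\item If the stars and the source lie in a fixed bounded set, then so do all images, for one or several planes.
\item For one plane, suppose that the stars occupy $n'$ distinct positions and that all images are nondegenerate. Then $N_n(y)=n'-1+2M_n(y)$.
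\item For several planes, suppose that the stars in each plane are distinct and that all critical points of $T$ are nondegenerate. Then $N\ge\prod(n_i+1)$, and the signs of $\det\operatorname{Hess}T$ at the images add up to $\prod(1-n_i)$.
\end{enumerate}
\end{lem}

\begin{proof}
For one plane, $\eta_n-y$ is the gradient of
\[
T(z)=\tfrac12|z|^2+\tfrac12\operatorname{Re}(\bar\gamma z^2)-\ip yz-\frac1n\sum_k\log|z-X_k|.
\]
In both settings the quadratic part of $T$ is positive definite. At a critical point, consider the coordinates at distance more than $1$ from a fixed disc containing the stars. In their equations the logarithmic terms and the remaining coordinates make bounded contributions. A principal submatrix of a positive definite matrix is invertible, so (a) follows. The equations then also keep the critical points away from the stars, so they are finite in number if nondegenerate.

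The function $T$ is proper and bounded below on a product of punctured planes, whose Poincar\'e polynomial is $\prod(1+n_it)$. The Morse relations give (c). They also give (b), since $\Delta T=2$ excludes maxima.
\end{proof}

\subsection{Complex analysis preliminaries}

For a finite measure $\nu$ and a test function $\chi$ we have
\begin{equation}\label{dbar}
\int\chi\,d\nu=-\int G_\nu\,\partial\chi\,d\lambda .
\end{equation}
Rearrangement gives, for $0<p<2$ and every Borel set $Y$,
\begin{equation}\label{rearr}
\int_Y\frac{d\lambda(z)}{|z-w|^p}\le\frac2{2-p}\lambda(Y)^{1-p/2}.
\end{equation}
Taking $p=1$, we see that every probability measure $\nu$ satisfies
\begin{equation}\label{weak}
\lambda\{|G_\nu|>x\}\le4/x^2 .
\end{equation}
Put $B_r(z)=\int_{|w-z|>r}(\bar z-\bar w)^{-2}d\mu(w)$. We need the following part of Calder\'on--Zygmund theory; see \cite[Chapter 4]{AIM}.

\begin{lem}\label{cz}
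Let $\mu$ be admissible and $1<p<\infty$. Then $G_\mu$ is bounded, continuous and in $W^{1,p}_{\rm loc}$, and $\sup_r\|B_r\|_{L^p}<\infty$. Almost everywhere, $\partial\eta=1-\kappa$ and $\Gamma=\gamma+\lim_{r\to0}B_r$. On an open set where $\kappa$ is H\"older continuous, this limit is locally uniform and $\eta$ is of class $C^1$.
\end{lem}

We also recall two classical computations. First, if $\nu$ is invariant under rotations about a point $w$ and has a density, then $G_\nu(z)=\nu(D(w,|z-w|))/(\bar z-\bar w)$ (Newton's theorem). Second, if $\nu$ is the restriction of $\lambda$ to the ellipse $u^2/A^2+v^2/B^2<1$, then $G_\nu(z)=z-\frac{A-B}{A+B}\bar z$ inside the ellipse; see \cite{FKK}. After a rotation and a dilation, we obtain an ellipse $\Omega$ such that
\begin{equation}\label{ellipse}
\lambda(\Omega)=1,\qquad G_{\lambda|_\Omega}(z)=z+\gamma\bar z\quad(z\in\Omega).
\end{equation}

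\subsection{Probabilistic preliminaries}

\begin{lem}[von Bahr--Esseen \cite{vBE}]\label{vbe}
There is an absolute constant $C$ such that $\E|\sum Y_k|^p\le C\sum\E|Y_k|^p$ for all independent, centred, complex random variables $Y_k$ and all $1\le p\le2$.
\end{lem}

\section{A Kac--Rice formula for counting images}\label{kr}

In this section $\mu$ is admissible with $\kappa\le K$, and $z$ ranges over a fixed bounded set. Constants depend only on this set, on $K$, and on a disc containing the support of $\mu$. The density of $\xi$ is
\begin{equation}\label{f}
f_z(v)=\kappa(z-1/\bar v)\,|v|^{-4}\le K|v|^{-4}.
\end{equation}
It vanishes for $|v|<c$, so it is bounded. For $b>0$ it follows that
\begin{equation}\label{mom}
\begin{gathered}
\PP(|\xi|>b)\le Kb^{-2},\qquad \E[|\xi|;|\xi|>b]\le2Kb^{-1},\qquad\E[|\xi|^2;|\xi|\le b]\le C\log(2+b),\\
\E[|\xi|^3;|\xi|\le b]\le2Kb,\qquad\E[|\xi|^4;|\xi|\le b]\le Kb^2 .
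\end{gathered}
\end{equation}

\subsection{The formula}

For $a\in\C$ and a Borel function $g\ge0$ of $(\xi_1,\dots,\xi_n)$, define
\[
\I_{z,a}[g]=n^2\int g\,\prod_{k=1}^nf_z(\xi_k)\,d\lambda(\xi_2)\cdots d\lambda(\xi_n),\qquad\text{where }\xi_1=na-\sum_{k\ge2}\xi_k .
\]
This is an integral over the hyperplane $\frac1n\sum\xi_k=a$. It is invariant under permutations of the $\xi_k$, because a change of the eliminated variable has Jacobian one. Let $p_m(x)=n^2f_z^{*m}(nx)$ be the density of $\frac1n\sum_{k\le m}\xi_k$. It is continuous for $m\ge2$, and $\|p_m\|_\infty$ is nonincreasing in $m$. If $g$ does not depend on the variables indexed by a set $I$ of size $m\ge2$, then Tonelli's theorem gives
\begin{equation}\label{split}
\I_{z,a}[g]=\E\Bigl[g\cdot p_m\Bigl(a-\frac1n\sum_{k\notin I}\xi_k\Bigr)\Bigr]\le\|p_m\|_\infty\E[g].
\end{equation}

We treat any number $d\ge1$ of planes at once. Let $a:\C^d\to\C^d$ be real-affine, put $\xi_{i,k}=1/(\bar x_i-\bar X_{i,k})$, and define $\Phi=(\Phi_1,\dots,\Phi_d)$ by $\Phi_i(x)=a_i(x)-\frac1{n_i}\sum_k\xi_{i,k}$. Then
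\begin{equation}\label{DPhi}
D\Phi(x)u=Da\,u+(\Sigma_i\bar u_i)_{i\le d},\qquad\Sigma_i=\frac1{n_i}\sum_k\xi_{i,k}^2 .
\end{equation}
A superscript $(i)$ will refer to the $i$-th plane.

\begin{prop}\label{kacrice}
Let the stars be independent, with an admissible law in each plane. Almost surely all zeros of $\Phi$ are nondegenerate. For every Borel function $g\ge0$,
\[
\E\sum_{\Phi(x)=0}g(x,D\Phi(x))=\int_{\C^d}\Bigl(\bigotimes_{i=1}^d\I^{(i)}_{x_i,a_i(x)}\Bigr)\bigl[g(x,D\Phi)\,|\det D\Phi|\bigr]\,d\lambda^d(x).
\]
\end{prop}

\begin{proof}
Condition on all stars except $\mathbf X=(X_{1,1},\dots,X_{d,1})$. Put
\[
v_i(x)=n_ia_i(x)-\sum_{k\ge2}\xi_{i,k},\qquad\Psi_i(x)=x_i-1/\overline{v_i(x)} .
\]
The map $\Psi$ is smooth on the open set where all the $v_i$ are finite and nonzero. The zeros of $\Phi$ are exactly the solutions of $\Psi(x)=\mathbf X$. Displaying the dependence on $\mathbf X$, we have $\Phi(x;\Psi(x))=0$. Differentiating this identity gives
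\[
|\det D\Psi|=|\det D\Phi|\prod_in_i^2|v_i|^{-4}.
\]
Since $\mathbf X$ has a density, Sard's theorem gives nondegeneracy. By the area formula and \eqref{f}, the conditional expectation of the sum is
\[
\int g\,|\det D\Psi|\prod_i\kappa_i(\Psi_i)\,d\lambda^d=\int g\,|\det D\Phi|\prod_in_i^2f^{(i)}_{x_i}(v_i)\,d\lambda^d,
\]
where $D\Phi$ is evaluated with $\xi_{i,1}=v_i$. Now average over the remaining stars.
\end{proof}

For one plane we take $a(z)=z+\gamma\bar z-y$, so that $a(z)-G_\mu(z)=\eta(z)-y$. We obtain, for every $y$ and every Borel set $U$,
\begin{equation}\label{kn}
\E[M_n(y,U)]=\int_Uk_n\,d\lambda,\qquad k_n(z):=\I_{z,a(z)}[F(S_n)]\le p_n(a(z)).
\end{equation}

\subsection{Two bounds on the density}

\begin{lem}\label{crude}
We have $|\phi_z(s)|\le\exp(-c\min(|s|^2,1))$ and $\int|\phi_z|^2d\lambda\le C$. Consequently, for $2\le m\le n$,
\begin{equation}\label{inv}
\|p_m\|_\infty\le\frac{n^2}4\int|\phi_z|^m\,d\lambda\le\frac{Cn^2}m .
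\end{equation}
\end{lem}

\begin{proof}
The variable $\xi_1-\xi_2$ has a bounded density, and lies in a fixed disc with probability at least $1/2$. The points $v$ of this disc with $\operatorname{dist}(\ip sv,2\pi\mathbb Z)\le\theta\min(|s|,1)$ form a union of strips of measure at most $C\theta$. Choosing $\theta$ small, we get
\[
1-|\phi_z(s)|^2=\E[1-\cos\ip s{\xi_1-\xi_2}]\ge c\min(|s|^2,1).
\]
The $L^2$ bound follows from Plancherel's theorem, and \eqref{inv} from Fourier inversion.
\end{proof}

By the \emph{halves} of a sum over $1\le k\le n$ we mean its parts over $k\le n/2$ and over $k>n/2$.

\begin{lem}\label{tail}
Let $a$ range over a bounded set, and suppose that $x:=|a-G_\mu(z)|/\sigma\ge1$. Then, for large $n$,
\[
p_n(a)\le C\bigl(\sigma^{-2}+\|p_{\lfloor n/2\rfloor}\|_\infty\bigr)x^{-8/3}.
\]
\end{lem}

\begin{proof}
Put $b=n\sigma x^{2/3}\le Cn$, and recall that $p_n(a)=\I_{z,a}[1]$. By symmetry and \eqref{f}, the region where some $|\xi_k|>b$ contributes at most $n\cdot n^2Kb^{-4}\le K\sigma^{-2}x^{-8/3}$.

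Let $\xi_k'=\xi_k\mathbf 1_{|\xi_k|\le b}-\E[\xi;|\xi|\le b]$. On the rest of the hyperplane, \eqref{mom} gives $|\frac1n\sum\xi_k'|\ge x\sigma-2K/b\ge x\sigma/2$. So one half of $\frac1n\sum\xi'_k$ has modulus at least $x\sigma/4$. Under $\PP$, each half has fourth moment at most $C(n^{-3}b^2+n^{-2}\log^2n)\le C\sigma^4x^{4/3}$. Apply Markov's inequality, and then \eqref{split} with $I$ the index set of the other half.
\end{proof}

\section{A local limit theorem for the deflection and the shear}\label{llt}

Let $\mu$ be admissible. Call a compact set $U$ \emph{tame} if $\inf_U\kappa>0$ and if, uniformly in $z\in U$,
\begin{equation}\label{tame}
\frac1{r^2}\int_{D(z,r)}|\kappa-\kappa(z)|\,d\lambda\to0,\qquad\gamma+B_r(z)\to\Gamma(z)\qquad(r\to0).
\end{equation}
By Lemma \ref{cz}, the set $U$ of Theorem \ref{fine}(b) is tame. So is $\{z\}$, for almost every $z$ with $\kappa(z)>0$.

\begin{prop}\label{local}
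Let $U$ be tame. Then $\|p_{\lfloor n/2\rfloor}\|_\infty\le C\sigma^{-2}$ for $z\in U$ and large $n$. Moreover, uniformly in $z\in U$ and $w\in\C$,
\[
\sigma^2\,\I_{z,\,G_\mu(z)+\sigma w}[F(S_n)]=\HH(\kappa(z),\Gamma(z))\,\mathsf g_{\kappa(z)}(w)+o(1).
\]
\end{prop}

\begin{proof}
The functions $\kappa$ and $\Gamma$ are bounded on $U$. Passing to subsequences, it suffices to treat points $z=z_n\in U$ with $\kappa(z_n)\to k>0$ and $\Gamma(z_n)\to\gamma+\beta$. Write $G=G_\mu(z)$. For $m\sim\theta n$ with $0<\theta<1$, put
\[
W_m=\frac1{n\sigma}\sum_{j\le m}(\xi_j-G),\qquad V_m=\frac1n\sum_{j\le m}\xi_j^2 .
\]

\emph{Step 1: the deflection.} By Taylor's formula and \eqref{mom},
\[
\E[e^{i\ip s{\xi-G}}]=1-\tfrac12\E\bigl[\ip s\xi^2;|\xi|\le1/|s|\bigr]+O(|s|^2).
\]
Summing \eqref{tame} over dyadic annuli, we find that as $s\to0$, uniformly on $U$,
\begin{equation}\label{expand}
\E[e^{i\ip s{\xi-G}}]=1-\tfrac12(\kappa(z)+o(1))\,|s|^2\log(1/|s|).
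\end{equation}
Take $s=\tau/(n\sigma)$. The characteristic function of $W_m$ then converges to $e^{-\theta k|\tau|^2/4}$. For $|s|\le n^{-1/4}$ its modulus is at most $e^{-c|\tau|^2}$, by \eqref{expand}. By Lemma \ref{crude}, the integral of its modulus over the remaining $\tau$ is at most $C(n\sigma)^2e^{-c\sqrt n}$. Hence it converges in $L^1$, and
\begin{equation}\label{dens}
\sigma^2p_m\bigl(\tfrac mnG+\sigma w\bigr)\to\mathsf g_{\theta k}(w)\quad\text{uniformly in }w .
\end{equation}
This gives the first assertion.

\emph{Step 2: the shear.} Fix $\omega\in\C$, and split $n\E[e^{i\ip\omega{\xi^2}/n}-1]$ according to whether $|X_1-z|>R/\sqrt n$. By \eqref{mom}, the outer part equals $i\ip\omega{B_{R/\sqrt n}(z)}+O(R^{-2})$. By \eqref{tame}, the inner part tends to
\[
k\int_{|x|<R}\bigl(e^{i\ip\omega{\bar x^{-2}}}-1\bigr)d\lambda(x)=k\int_0^{R^2}\bigl(\mathsf J_0(|\omega|/v)-1\bigr)dv,
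\]
where $\mathsf J_0$ is the Bessel function. Since $\int_0^\infty(1-\mathsf J_0(u))u^{-2}du=1$, letting $R\to\infty$ gives
\[
n\E[e^{i\ip\omega{\xi^2}/n}-1]\to i\ip\omega\beta-k|\omega| .
\]
Let $\mathsf C$ have characteristic function $e^{-|\omega|}$, that is, density $\frac12(1+|s|^2)^{-3/2}$. Then $V_m\to\theta(\beta+k\mathsf C)$ in law, and $\HH(k,g)=\E[F(g+k\mathsf C)]$.

The pair $(W_m,V_m)$ converges in law to a pair of independent variables. Indeed, since $|\xi-G|\le C|\xi|$, the cross term in the joint characteristic function of one summand satisfies
\[
n\E\bigl|(e^{i\ip\tau{\xi-G}/(n\sigma)}-1)(e^{i\ip\omega{\xi^2}/n}-1)\bigr|\le\frac C\sigma\E\bigl[|\xi|\min(1,|\xi|^2/n)\bigr]\le\frac C{\sigma\sqrt n}\to0 .
\]

\emph{Step 3: conditioning.} Let $m=\lfloor\theta n\rfloor$ with $\theta<1/2$, and put $W'=W_n-W_m$, $V'=V_n-V_m$. Write $\I=\I_{z,G+\sigma w}$. We have $|F(S_n)-F(\gamma+V')|\le\min(1,2|V_m|)$. By \eqref{split} and Steps 1 and 2,
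\[
\limsup_n\,\sup_w\,\sigma^2\I[\min(1,2|V_m|)]\le\frac2k\,\E\bigl[\min(1,2\theta|\beta+k\mathsf C|)\bigr],
\]
and the right side tends to $0$ with $\theta$. On the other hand, \eqref{split} and \eqref{dens} give
\begin{align*}
\sigma^2\I[F(\gamma+V')]&=\E\bigl[F(\gamma+V')\,\mathsf g_{\theta k}(w-W')\bigr]+o(1)\\
&=\E\bigl[F(\gamma+(1-\theta)(\beta+k\mathsf C))\bigr]\,\mathsf g_k(w)+o(1).
\end{align*}
The last step is uniform in $w$, because the test functions are uniformly bounded and uniformly Lipschitz. Let $\theta\to0$.
\end{proof}

\section{An anticoncentration estimate valid for every distribution}\label{anti}

If $z_0+\gamma\bar z_0=y$, translating the stars by $-z_0$ moves the source to $0$. So we take $y=0$. In this section $\mu$ is an arbitrary probability measure, and constants do not depend on it. We discard the null set of $z$ for which $\E|\xi|=\infty$. Put
\[
\ell=\log n,\qquad t=\ell^2n^{-1/2},\qquad\EE=\{z\in D(0,\ell):|\eta(z)|\le t\}.
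\]
The first lemma will dispose of the points outside $\EE$.

\begin{lem}\label{outside}
For large $n$ and all $m\le n$,
\[
\int_{D(0,\ell)}\PP\Bigl(\Bigl|\frac1n\sum_{k\le m}(\xi_k-G_\mu(z))\Bigr|>\frac t2\Bigr)d\lambda(z)\le C\ell^{-3}.
\]
\end{lem}

\begin{proof}
Take $p=2-1/\ell$. By \eqref{rearr}, $\int_{D(0,\ell)}\E|\xi|^pd\lambda\le C\ell$. By Lemma \ref{vbe} and Markov's inequality, the integral is at most $Ct^{-p}n^{1-p}\ell\le C\ell/(nt^2)$.
\end{proof}

\begin{prop}\label{key}
For every $\eps\in(0,1)$ there is $n_0$, independent of $\mu$, with the following property. For $n\ge n_0$ there is a set $\EE'\subset\EE$ such that $\lambda(\EE\setminus\EE')\le C\ell^{-2}$, $\lambda(\EE')\le1+\eps$, and
\begin{equation}\label{keyeq}
|\phi_z(s)|\le\exp\Bigl(-\frac{1-\eps}4|s|^2\log n\Bigr)\qquad\text{for }z\in\EE',\ |s|\le\ell n^{-1/2}.
\end{equation}
\end{prop}

The proof rests on a deterministic lemma.

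\begin{lem}\label{hole}
For every $\eps\in(0,1)$ there is $c_0>0$ such that the following holds. Let $Q$ be a square of side $r$ with $\mu(Q)\le(1-\eps)\lambda(Q)$. If the mean of $|\eta|$ over $Q$ is at most $Lr$, where $L\ge3$, then
\[
\lambda\{z\in Q:|\eta(z)|>c_0r\}\ge\frac{c_0}{\log L}\lambda(Q).
\]
\end{lem}

\begin{proof}
Translate and rescale, dividing lengths and $\eta$ by $r$ and masses by $r^2$. Then $Q$ is the unit square, and in its interior $\eta=v+\bar f$, where $v=z-G_{\mu|_Q}$ and $f$ is holomorphic. By \eqref{rearr} and Minkowski's inequality, $\|v\|_{L^{3/2}(Q)}\le C$.

Suppose that $\{z\in Q:|\eta|>c_0\}$ has area $h<c_0/\log L$, where $c_0<1$. Jensen's inequality gives
\[
\pi\int_Q\log(1+|\eta|)\,d\lambda\le c_0+h\log(1+L/h)\le C .
\]
Hence $\int_Q\log^+|f|\,d\lambda\le C$. Let $Q_\eps$ be the concentric square of side $1-\eps/8$. Since $\log^+|f|$ is subharmonic, $|f|\le C_\eps$ on $Q_\eps$. By H\"older's inequality,
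\[
\int_{Q_\eps}|\eta|\,d\lambda\le c_0+h^{1/3}\|\eta\|_{L^{3/2}(Q_\eps)}\le C_\eps c_0^{1/3}.
\]
Fix a smooth function $0\le\chi\le1$, supported in $Q_\eps$, with $\int\chi\,d\lambda\ge(1-\eps/2)\lambda(Q)$. By \eqref{dbar},
\[
\frac\eps2\lambda(Q)\le\int\chi\,d\lambda-\int\chi\,d\mu=-\int\eta\,\partial\chi\,d\lambda\le C_\eps c_0^{1/3}.
\]
This is impossible if $c_0$ is small enough.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
It suffices to prove the statement for small $\eps$, with $10\eps$ in place of $\eps$. Define $J$ by $t\le2^{-J}<2t$, so that $J\log2\sim\frac12\log n$.

We use the four dyadic grids obtained by shifting the standard grid by the vectors in $\{0,1/3\}^2$. Squares of generation $j$ have side $2^{-j}$. For $j\ge0$, every closed disc of radius $2^{-j-3}$ lies in a square of generation $j$ from one of these grids. This is because $2^{-j}\mathbb Z$ and $\frac13+2^{-j}\mathbb Z$ are at distance $2^{-j}/3$.

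Put $L=\ell^6$. Call a square of side $r$ \emph{flat} if the mean of $|\eta|$ over it is at most $Lr$. Call a square of generation $j$ \emph{defective} if one of its subsquares $Q'$ of generation $j+q$ has $\mu(Q')<(1-\eps)\lambda(Q')$. The integer $q=q(\eps)$ will be chosen in Step 4.

\emph{Step 1: most points of $\EE$ lie only in flat squares.} Let $r=2^{-j}$ with $0\le j\le J$, and let $|u|\le2r$. Uniformly in $w$,
\[
\int_{D(0,\ell)}\frac{|u|\,d\lambda(z)}{|z-w||z+u-w|}\le C|u|\log\frac{4\ell}{|u|}\le Cr\ell .
\]
Therefore $\int_{D(0,\ell)}|\eta(z+u)-\eta(z)|\,d\lambda(z)\le Cr\ell^2$. By Markov's inequality, outside a subset of $D(0,\ell)$ of measure $C(J+1)\ell^{-3}\le C\ell^{-2}$, we have for all these $r$
\[
\frac1{r^2}\int_{|u|<2r}|\eta(z+u)-\eta(z)|\,d\lambda(u)\le r\ell^5 .
\]
Let $\EE_1$ be the set of $z\in\EE$ with this property. Since $t+\pi r\ell^5\le Lr$, every square of generation $0\le j\le J$ that meets $\EE_1$ is flat.

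\emph{Step 2: a flat defective square has many descendants that are not flat.} Let $Q$ be flat and defective, of side $r$. Apply Lemma \ref{hole} to the subsquare $Q'$, with $8^qL$ in place of $L$. We get a set $Y\subset Q$ of relative measure at least $c_1/\log L$ on which $|\eta|>c_1r$, where $c_1=c_1(\eps)$.

Put $b=\lceil2\log_2L\rceil$. In a flat square of side $2^{-b}r$, the set $Y$ has relative measure at most $1/(c_1L)$. Hence, for large $n$, the proportion of subsquares of $Q$ of side $2^{-b}r$ that are not flat is at least $\beta:=c_1/(2\log L)$.

\emph{Step 3: most points of $\EE_1$ lie in few defective squares.} Fix a grid and a residue class modulo $b$. Consider only the squares that meet $D(0,\ell)$ and whose generation $0\le j\le J$ lies in this class. Let $\mathcal F_k$ consist of the flat defective squares all of whose ancestors are flat, with exactly $k$ of these ancestors defective.

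The squares of $\mathcal F_k$ are disjoint. Each square of $\mathcal F_{k+1}$ lies in a flat subsquare, $b$ generations down, of a square of $\mathcal F_k$. By Step 2,
\[
\lambda\Bigl(\bigcup\mathcal F_k\Bigr)\le C\ell^2(1-\beta)^k .
\]
Let $\EE'$ be the set of points of $\EE_1$ which, in each grid, lie in at most $\eps J$ defective squares of generations $0,\dots,J$. A point of $\EE_1\setminus\EE'$ lies in $\bigcup\mathcal F_k$ with $k=\lfloor\eps J/b\rfloor$, for some grid and some class. So, for large $n$,
\[
\lambda(\EE_1\setminus\EE')\le Cb\ell^2\exp\bigl(-c_\eps\ell/(\log\ell)^2\bigr)\le\ell^{-2}.
\]

Every point of $\EE'$ lies in a nondefective square of the standard grid, of generation between $0$ and $J$. The maximal such squares are disjoint and satisfy $\mu(Q)\ge(1-\eps)\lambda(Q)$. Thus $\lambda(\EE')\le1/(1-\eps)$.

\emph{Step 4: the characteristic function.} Fix $z\in\EE'$, and write $\xi(w)=1/(\bar z-\bar w)$. For at least $(1-4\eps)J$ values of $j\in[0,J]$, the annulus
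\[
A_j=\{2^{-j-4}<|w-z|\le2^{-j-3}\}
\]
lies in a nondefective square of generation $j$. We claim that, if $q$ is large enough, then for these $j$ and all $s\in\C$, $\theta\in\mathbb R$,
\begin{equation}\label{annulus}
\int_{A_j}(\ip s\xi-\theta)^2d\mu\ge(1-\eps)^2\int_{A_j}(\ip s\xi-\theta)^2d\lambda\ge(1-\eps)^2|s|^2\log2 .
\end{equation}
The second inequality is a direct computation. For the first, note that the left side is at least $1-\eps$ times the lower Riemann sum over the squares of generation $j+q$ contained in $A_j$. By scaling we may assume that $j=0$ and $|s|^2+\theta^2=1$. The integrands are then uniformly bounded and uniformly Lipschitz, and their integrals are bounded below. So a single $q=q(\eps)$ works.

Now let $|s|\le\ell n^{-1/2}$, and let $\theta\in[-\pi,\pi]$ be an argument of $\phi_z(s)$. Then
\[
1-|\phi_z(s)|=\int\bigl(1-\cos(\ip s\xi-\theta)\bigr)d\mu .
\]
On the annuli we have $|\ip s\xi|\le16/\ell$. Replacing $\theta$ by the nearest point $\theta'$ of $[-16/\ell,16/\ell]$ does not increase the integrand there. For large $n$ the integrand is therefore at least $\frac{1-\eps}2(\ip s\xi-\theta')^2$ on the annuli. They are disjoint, so \eqref{annulus} gives
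\[
1-|\phi_z(s)|\ge\tfrac12(1-\eps)^3(1-4\eps)\,|s|^2J\log2\ge\frac{1-10\eps}4|s|^2\log n .\qedhere
\]
\end{proof}

\section{The worst distribution and proof of Theorem \ref{extremal}}\label{worst}

We keep $y=0$ and the notation of Section \ref{anti}.

\subsection{Upper bound for a blurred source}

By Sard's theorem, Lemma \ref{morse}(b) applies to almost every source. The area formula gives
\[
\overline N_n(0)\le n+\frac2{\delta^2}\int_{\{|\eta_n|<\delta\}}F(S_n)\,d\lambda\le n+\frac2{\delta^2}\lambda\{|\eta_n|<\delta\}.
\]
By \eqref{weak}, applied to the empirical measure, the part of $\{|\eta_n|<\delta\}$ outside $D(0,\ell)$ has measure at most $C\ell^{-2}$. By Lemma \ref{outside} and Proposition \ref{key}, its part in $D(0,\ell)\setminus\EE'$ has expected measure at most $C\ell^{-2}$.

Choose an integrable function $\chi\ge\mathbf 1_{D(0,1)}$ with $\int\chi\,d\lambda\le1+\eps$ and with compactly supported Fourier transform. For instance, convolve a slightly larger multiple of the indicator of a slightly larger disc with a narrow Fej\'er kernel. For $z\in\EE'$, Fourier inversion and \eqref{keyeq} give
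\[
\PP(|\eta_n(z)|<\delta)\le\E\,\chi\Bigl(\frac{\eta_n(z)}\delta\Bigr)\le(1+\eps)\frac{n^2\delta^2}4\int_{|s|\le C_\eps/(n\delta)}|\phi_z|^nd\lambda\le\frac{1+\eps}{1-\eps}\,\frac{\delta^2}{\sigma^2}.
\]
Altogether,
\[
\E[\overline N_n(0)]\le n+2\frac{(1+\eps)^2}{1-\eps}\,\sigma^{-2}+Cn\ell^{-2},
\]
uniformly in $\mu$. This is the upper bound in (a).

\subsection{Upper bound for a point source}

Let $\mu$ be admissible. By Lemma \ref{morse}(a), a fixed disc $D_0$ contains all images, and we may assume that it contains $Z$. By \eqref{kn} and \eqref{inv}, $k_n\le Cn$ on $D_0$.

If $z\in D_0\setminus\EE$, then on the hyperplane $\frac1n\sum\xi_k=a(z)$ one half of $\frac1n\sum(\xi_k-G_\mu(z))$ exceeds $t/2$ in modulus. By \eqref{split}, \eqref{inv} and Lemma \ref{outside}, the integral of $k_n$ over $D_0\setminus\EE$ is at most $Cn\ell^{-3}$. Its integral over $D_0\cap(\EE\setminus\EE')$ is at most $Cn\ell^{-2}$. Hence
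\begin{equation}\label{reduce}
\sigma^2\E[M_n(0)]=\int_{D_0\cap\EE'}\sigma^2k_n\,d\lambda+O(1/\ell).
\end{equation}
For $z\in D_0\cap\EE'$ we estimate the integral in \eqref{inv} by \eqref{keyeq} when $|s|\le\ell n^{-1/2}$, and by Lemma \ref{crude} otherwise. This gives
\begin{equation}\label{bounded}
\sigma^2k_n(z)\le\frac1{1-\eps}+Cn^2e^{-c\ell^2}.
\end{equation}
The constants are uniform over the class in (b). Since $\lambda(\EE')\le1+\eps$, we get $\limsup_nA_n(K)\le2$.

\subsection{The lower bound}

Fix a small $\eps>0$, and finitely many disjoint discs in the unit square that cover all but $\eps$ of its area. Tile the plane by squares of side $\eps\sigma$. Put a scaled copy of these discs in each tile that lies in the ellipse $\Omega$ of \eqref{ellipse}, at distance at least $\eps$ from $\partial\Omega$. For large $n$, the resulting discs $D(w_i,\rho_i)$ satisfy
\[
c_\eps\sigma\le\rho_i\le\eps\sigma,\qquad\sum_i\rho_i^2\ge1-C\eps .
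\]
Starting from $\lambda|_\Omega$, spread the mass of each disc uniformly over its outer annulus $(1-\eps)\rho_i<|z-w_i|<\rho_i$. The resulting probability measure $\mu$ has density at most $1/\eps$. By Newton's theorem and \eqref{ellipse},
\[
\eta(z)=z-w_i\qquad\text{on }D(w_i,(1-\eps)\rho_i).
\]
This disc contains no stars. On it, $\Delta:=\eta-\eta_n$ is antiholomorphic, $\bar\partial\Delta=-S_n$, and $\E[S_n]=\bar\partial\eta=0$.

On $D(w_i,(1-2\eps)\rho_i)$ we have $|\xi|\le C_\eps/\sigma$, so \eqref{mom} gives $\E|S_n|^2\le\E|\xi|^4/n\le C_\eps/\log n$. By the mean value inequality and Markov's inequality, the event
\begin{equation}\label{ev1}
|S_n|\le\eps\quad\text{on }D_i:=\overline D(w_i,(1-3\eps)\rho_i)
\end{equation}
has probability $1-o(1)$, uniformly in $i$.

At $z=w_i$ we have $\E[\xi]=O(1)$ and $\E[\xi^2]=-\gamma$. The measures $\mu$ and $\lambda$ give the same mass to each tile inside $\Omega$. On a tile at distance $r\ge\sigma$ from $w_i$, the function $|w-w_i|^{-2}$ oscillates by $O(\sigma r^{-3})$. Therefore
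\[
\E|\xi|^2=2\log(1/\sigma)+O_\eps(1)\sim\log n .
\]
Also $|\xi|/(n\sigma)\le C_\eps/\log n$. By Lindeberg's theorem, the law of $\Delta(w_i)/\sigma$ converges to that with density $\mathsf g_1$, uniformly in $i$. So, for large $n$, with probability at least $(1-C\eps)\rho_i^2/\sigma^2$ we have both \eqref{ev1} and $|\Delta(w_i)|\le(1-5\eps)\rho_i$.

Suppose that this happens, and let $|y|\le\delta$, so that $|y|\le\eps\rho_i$ for large $n$. Then $z\mapsto w_i+y+\Delta(z)$ is a contraction of $D_i$ into itself. Its fixed point is a minimum for the source $y$. Summing over $i$, we obtain
\[
\E[N_n(y)]=n-1+2\E[M_n(y)]\ge n-1+2(1-C\eps)\sigma^{-2}\qquad(|y|\le\delta).
\]
This proves the lower bounds in both (a) and (b). \qed

\section{Several lens planes and proof of Theorem \ref{multi}}\label{planes}

We need one more single-plane estimate. Although $\E|\xi|^4=\infty$, the second moment of the shear is finite on the hyperplane.

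\begin{lem}\label{second}
In the setting of Section \ref{kr}, let $\Sigma=\frac1n\sum\xi_k^2$ and $n\ge4$. Then, for all $a\in\C$,
\[
\I_{z,a}[1+|\Sigma|^2]\le Cn\bigl(1+|B_{1/\sqrt n}(z)|^2\bigr).
\]
\end{lem}

\begin{proof}
By \eqref{inv}, $\I_{z,a}[1]\le Cn$. Call $\xi_k$ large if $|\xi_k|\ge\sqrt n$. Write $\Sigma=\Sigma^\sharp+\Sigma'+\Sigma''$, where $\Sigma^\sharp$ collects the large terms, and $\Sigma',\Sigma''$ are the two halves of $\frac1n\sum\xi_k^2\mathbf 1_{|\xi_k|<\sqrt n}$.

By \eqref{mom}, $\E|\Sigma'|^2\le|B_{1/\sqrt n}(z)|^2+K$. So \eqref{split} and \eqref{inv} give the required bound for $\Sigma'$, and likewise for $\Sigma''$. By the Cauchy--Schwarz inequality and symmetry,
\[
\I_{z,a}\bigl[|\Sigma^\sharp|^2\bigr]\le n\,\I_{z,a}\Bigl[\frac{|\xi_1|^4}{n^2}\Bigl(1+\sum_{k\ge2}\mathbf 1_{|\xi_k|\ge\sqrt n}\Bigr)\Bigr].
\]
Since $|\xi_1|^4f_z(\xi_1)\le K$, the right side is at most $nK(1+n\PP(|\xi|\ge\sqrt n))\le nK(1+K)$.
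\end{proof}

\begin{proof}[Proof of Theorem \ref{multi}]
The gradient of \eqref{delay} in $x_i$ is $m_i\Phi_i$, where
\[
a_i(x)=\frac{h_i(x_i-x_{i+1})+h_{i-1}(x_i-x_{i-1})}{m_i},\qquad h_0=0 .
\]
By Proposition \ref{kacrice}, all images are almost surely nondegenerate. The lower bound now follows from Lemma \ref{morse}(c). By Lemma \ref{morse}(a), the images lie in $D_0^d$ for a fixed disc $D_0$.

Let $C_0=\|Da\|$. If $|\Sigma_i|>C_0$ for all $i$, the map \eqref{DPhi} stays invertible as $Da$ is scaled down to $0$. Its determinant therefore has sign $(-1)^d$. Let $N_i$ be the number of images with $|\Sigma_i|\le C_0$. Lemma \ref{morse}(c) gives
\begin{equation}\label{euler}
N\le\prod_i(n_i-1)+2\sum_iN_i .
\end{equation}

By Hadamard's inequality, $|\det D\Phi|\le C\prod_l(1+|\Sigma_l|^2)$. Put $u_l=1+|B^{(l)}_{1/\sqrt{n_l}}|^2$. Proposition \ref{kacrice} and Lemma \ref{second} give
\[
\E[N_i]\le C\Bigl(\prod_{l\ne i}n_l\Bigr)\int_{D_0^d}p^{(i)}_{n_i}(a_i(x))\prod_{l\ne i}u_l(x_l)\,d\lambda^d(x),
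\]
where the density $p^{(i)}_{n_i}$ is formed at the point $x_i$.

Choose a plane $j$ adjacent to $i$, and integrate first in $x_j$. As a function of $x_j$, $a_i(x)$ is an invertible affine map. A probability density bounded by $Cn_i$ has $L^{1/(1-\eps)}$ norm at most $Cn_i^\eps$, for $0<\eps<1$. By Lemma \ref{cz}, each $u_l$ is bounded in $L^{1/\eps}(D_0)$, uniformly in $n_l$. By H\"older's inequality the integral in $x_j$ is at most $Cn_i^\eps$, and the remaining integrations contribute a constant. Thus
\[
\E[N_i]\le Cn_i^\eps\prod_{l\ne i}n_l,
\]
and \eqref{euler} gives the upper bound.

If the densities are H\"older continuous on $\C$, then the $u_l$ are uniformly bounded, because the kernel $\bar z^{-2}$ has mean zero on circles. The same argument then works with $\eps=0$.
\end{proof}

\section{Computation of the constant and proofs of Theorems \ref{main} and \ref{fine}}\label{last}

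\begin{lem}\label{const}
We have $\HH(k,0)=(\sqrt{1+k^2}-k)^2$. In particular, $\HH(1,0)=3-2\sqrt2$.
\end{lem}

\begin{proof}
This integral appears in \cite{WWS}. Substituting $u=k^2+|s|^2$ in \eqref{H}, we get
\[
\HH(k,0)=\frac k2\int_{k^2}^{1+k^2}(1+k^2-u)\,u^{-3/2}du=1+2k^2-2k\sqrt{1+k^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $y=0$. Apply Proposition \ref{key} with $\eps=1/2$. By \eqref{bounded}, $\sigma^2k_n\le3$ on $D_0\cap\EE'$ for large $n$. The sets $D_0\cap\EE$ eventually decrease to $Z$, and $\lambda(\EE\setminus\EE')\to0$. So \eqref{reduce} becomes
\[
\sigma^2\E[M_n(0)]=\int_Z\min(\sigma^2k_n,3)\,d\lambda+o(1).
\]
The weak derivatives of a Sobolev function vanish almost everywhere on each of its level sets. By Lemma \ref{cz}, it follows that $\kappa=1$ and $\Gamma=0$ almost everywhere on $Z$. In particular $\lambda(Z)=\mu(Z)$.

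For almost every $z\in Z$ the set $\{z\}$ is tame, and $a(z)=G_\mu(z)$. Proposition \ref{local} with $w=0$ gives $\sigma^2k_n(z)\to\HH(1,0)$. By bounded convergence and Lemma \ref{const},
\[
\sigma^2\E[M_n(0)]\to(3-2\sqrt2)\,\mu(Z).
\]
Since $N_n=n-1+2M_n$ almost surely, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fine}]
Put $x(z)=|\eta(z)-y|/\sigma$, and let $D_0$ be a fixed disc containing all images.

(a) On the part of $D_0$ outside a neighbourhood of $Z$ we have $x\ge c/\sigma$. By Lemma \ref{tail} and \eqref{inv}, $k_n\le Cn\sigma^{8/3}$ there, and this tends to $0$.

(b) On $U$, consider the difference
\[
\bigl|\sigma^2k_n-\kappa^{-1}\HH(\kappa,\Gamma)\,e^{-x^2/\kappa}\bigr| .
\]
By Proposition \ref{local} it tends to $0$ uniformly. By the same proposition and Lemma \ref{tail}, it is at most $C(1+x)^{-8/3}$. Hence it is at most $o(1)(1+x)^{-7/3}$. Since $\alpha\le2$,
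\[
\int_U(1+x)^{-7/3}d\lambda\le C\sum_{j\ge0}2^{-7j/3}(2^j\sigma)^\alpha\le C\sigma^\alpha .
\]
So, by \eqref{kn}, $\E[M_n(y,U)]$ differs from the integral in \eqref{fineeq} by $o(\sigma^{\alpha-2})$, and that integral is $O(\sigma^{\alpha-2})$. The functions $\kappa$ and $\HH(\kappa,\Gamma)$ are continuous and positive on $U$. Restricting the integral to $\{x\le1\}$ shows that it is also at least $c\sigma^{\alpha-2}$.

(c) The map $\eta$ is a $C^1$ diffeomorphism near $z_0$, so (b) applies with $\alpha=2$. Its Jacobian is $(1-\kappa)^2-|\Gamma|^2$. Substituting $w=(\eta(z)-y)/\sigma$ in \eqref{fineeq} and using dominated convergence, we obtain \eqref{wws}.
\end{proof}

\end{document}
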